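\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^{n}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[The exact class of weights]{Sparse bounds and the exact class of weights for elliptic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

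\begin{abstract}
We determine the weights $w$ for which the $L^2(w)$ gradient estimate holds for all scalar uniformly elliptic equations in divergence form with measurable coefficients. They are the weights that satisfy the $A_2$ condition uniformly with respect to $A_\infty$ measures of lower dimension greater than $n-2$. Sufficiency comes from a pointwise sparse bound with $L^1$ averages, which also holds for differences of solutions to nonlinear equations. Necessity comes from a converse to the theorems of De Giorgi--Nash and Meyers: up to averaging, these two estimates are the only upper restrictions on the gradient of a solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. A family $\PP$ of cubes in $\rn$ is called \emph{sparse} if there are pairwise disjoint sets $E_P\subset P$, $P\in\PP$, with $|E_P|\ge|P|/2$. Write $\la f_P$ for the mean of $|f|$ over $P$, and $\la f_{P,r}=\la{|f|^r}_P^{1/r}$. A Calder\'on--Zygmund operator $T$ satisfies
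\begin{equation}\label{cz}
|TF|\le C\sum_{P\in\PP}\la F_{3P}1_P
\end{equation}
with a sparse family depending on $F$; see \cite{Lerner,LO}. This implies boundedness on $L^2(w)$ for all $w\in A_2$. For the Riesz transforms no other weight is possible, so at this level \eqref{cz} loses no information.

We look for a bound with the same property for the Dirichlet problem
\begin{equation}\label{eq}
\dive a(x,\nabla u)=\dive F\ \text{ in }\Omega,\qquad u\in W^{1,2}_0(\Omega),
\end{equation}
when $a$ is only measurable in $x$. Saari, Wang and Wei \cite{SWW} introduced sparse bounds for \eqref{eq}. For linear equations with VMO coefficients their bounds give all Muckenhoupt weights, in agreement with the direct estimates of \cite{AMP}, and under a Dini type condition they obtain $L^1$ averages. For measurable coefficients they prove a sparse form of Meyers' estimate \cite{Meyers}. As in the limited range theory of \cite{AM,BFP}, the resulting class of weights shrinks as the ellipticity deteriorates. In another direction, Shen \cite{Shen} proved that for a given matrix $A$ and $w\in A_1$, the $L^2(w)$ estimate is equivalent to
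\[
\la{|\nabla v|^2w}_B\le C\la{|\nabla v|^2}_{2B}\la w_B
\]
for all local solutions $v$ and balls $B$. This criterion is exact, but to turn it into a condition on $w$ one has to know what the functions $|\nabla v|^2$ can be.

Two restrictions on them are classical: the reverse H\"older inequality of Meyers, and the decay of energy that follows from the theorem of De Giorgi and Nash \cite{DG,Nash}. We record both in one definition.

\begin{definition}\label{def:E}
Let $1<p\le n$ and $0<\delta<1$. A weight $\mu$ on $\rn$ belongs to $\E_p(\delta)$ if for all cubes $P\subset Q$
\begin{equation}\label{class}
\la\mu_{Q,1+\delta}\le\delta^{-1}\la\mu_Q,
\qquad
\mu(P)\le\delta^{-1}\Big(\frac{\ell(P)}{\ell(Q)}\Big)^{n-p+\delta}\mu(Q).
\end{equation}
\end{definition}

Thus the union of the classes $\E_p(\delta)$ consists of the $A_\infty$ weights whose lower dimension exceeds $n-p$. For a weight $w$ we put
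\[
\la w_Q^\mu=\frac1{\mu(Q)}\int_Qw\mu\,dx,
\qquad
[w]_\delta=\sup_{\mu\in\E_2(\delta)}\sup_Q\,\la w_Q^\mu\la{w^{-1}}_Q^\mu .
\]
Our main result is the following. The terms $K$-elliptic and $K$-monotone are defined in Section \ref{s:prel}; they involve no regularity in $x$.

\begin{theorem}\label{thm:weights}
For a weight $w$ on $\rn$ the following are equivalent.
\begin{itemize}
\item[(a)] For each $K\ge1$ there is $C$ such that for all cubes $\Omega$, all $K$-elliptic matrices $A$ and all bounded $F$, the solution $u\in W_0^{1,2}(\Omega)$ of $\dive A\nabla u=\dive F$ satisfies
\[
\int_\Omega|\nabla u|^2w\,dx\le C\int_\Omega|F|^2w\,dx.
\]
\item[(b)] $[w]_\delta<\infty$ for every $\delta\in(0,1)$.
\end{itemize}
Moreover, let $\Omega$ be a bounded Lipschitz domain and $K\ge1$. There is $\delta=\delta(n,K,\Omega)$ such that if $[w]_\delta<\infty$, $a$ is $K$-monotone, and $u_1,u_2$ solve \eqref{eq} with data $F_1,F_2\in L^2(\Omega;\rn)$, then
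\begin{equation}\label{weighted}
\int_\Omega|\nabla u_1-\nabla u_2|^2w\,dx\le C\int_\Omega|F_1-F_2|^2w\,dx,
\end{equation}
where $C=C(n,K,\Omega,[w]_\delta)$.
\end{theorem}

We call the weights in (a) and (b) \emph{universal}. The condition can be evaluated in concrete cases.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] If $n\ge3$, every quotient of two positive superharmonic functions on $\rn$ is universal.
\item[(ii)] Let $E\subset\rn$ be a non-empty closed set of Assouad dimension $\dim_AE<n$, and let $\gamma\ne0$. Then $\dist(\cdot,E)^\gamma$ is a universal weight if and only if $|\gamma|\le n-2-\dim_AE$.
\item[(iii)] If $n=2$, a weight $w$ is universal if and only if $w^k\in A_2$ for all integers $k\ge1$.
\end{itemize}
\end{corollary}

So the Meyers estimate accounts for all universal weights in the plane, while for $n\ge3$ the class is much larger. The sufficiency in Theorem \ref{thm:weights} follows from the next result. It says that \eqref{cz} survives for measurable coefficients if one changes the density on each cube.

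\begin{theorem}\label{thm:sparse}
Let $\Omega$ be a bounded Lipschitz domain and $K\ge1$. There are $\delta$ and $C$, depending only on $n$, $K$ and $\Omega$ and common to all cubes $\Omega$, such that the following holds.

Let $a$ be $K$-monotone, let $u_1,u_2$ solve \eqref{eq} with data $F_1,F_2\in L^2(\Omega;\rn)$, and put $F=(F_1-F_2)1_\Omega$. Then there are a sparse family $\PP$ and weights $\mu_P\in\E_2(\delta)$ with $\la{\mu_P}_P=1$ such that almost everywhere in $\Omega$
\begin{equation}\label{sparse}
|\nabla u_1-\nabla u_2|\le C\sum_{P\in\PP}\la{|F|\mu_P^{1/2}}_{3P}\,\mu_P^{1/2}\,1_P .
\end{equation}
\end{theorem}

If we keep only the first condition in \eqref{class}, H\"older's inequality turns \eqref{sparse} into a bound by the form $\sum|P|\la F_{3P,r}\la g_{P,r}$ with $r=(2+2\delta)'<2$. This contains \cite[Theorem 1.1]{SWW} for data in divergence form. By Theorem \ref{thm:weights}, the full bound \eqref{sparse} gives every weighted $L^2$ estimate that is valid for all measurable coefficients.

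The necessity of (b) rests on a description of the energy densities of solutions. This part of the argument works for
\begin{equation}\label{peq}
\dive\big((A\nabla u\cdot\nabla u)^{(p-2)/2}A\nabla u\big)=0 .
\end{equation}

\begin{theorem}\label{thm:converse}
Let $1<p\le n$ and let $Q$ be a cube.
\begin{itemize}
\item[(i)] For every $K$ there are $\delta$ and $C$, depending only on $n,p,K$, with the following property. If $A$ is $K$-elliptic and $u\in W^{1,p}(3Q)$ is a non-constant solution of \eqref{peq}, then $|\nabla u|^p\le\mu$ on $Q$ for some $\mu\in\E_p(\delta)$ with $\mu(Q)\le C\int_{3Q}|\nabla u|^p$.
\item[(ii)] For every $\delta$ there are $K$ and $C$, depending only on $n,p,\delta$, with the following property. For each $\mu\in\E_p(\delta)$ with $\la\mu_Q=1$ and each bounded $w\ge0$, there are a $K$-elliptic $A$ and a Lipschitz solution $u$ of \eqref{peq} in $3Q$, with $u=x_1$ on $\partial(3Q)$, such that
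\[
\int_Qw\mu\,dx\le C\int_Qw|\nabla u|^p\,dx .
\]
Consequently $\mu/C$ is a limit in $L^1(Q)$ of functions lying below convex combinations of such densities $|\nabla u|^p$.
\end{itemize}
\end{theorem}

Part (i) is a reformulation of the classical estimates, and part (ii) is the new assertion. The examples of Meyers concentrate energy at a point. Here the concentration is arbitrary, subject only to \eqref{class}. Related questions are the quasiconformal Jacobian problem \cite{BHS} and the prescribed Jacobian inequality \cite{FK}. Both ask for a single map, and in the first there are obstructions even for $A_1$ weights \cite{Bishop}. Averages are what weighted estimates require, and we make no claim about domination by a single solution.

We do not determine the optimal relation between $K$ and $\delta$. For sharp constants and exponents connected with a fixed ellipticity, see \cite{Astala,Agazzi,Guerra}. Nor do we prove an analogue of Theorem \ref{thm:weights} for $p\ne2$.

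We end with some comments on the proofs. The iteration behind Theorem \ref{thm:sparse} is that of Lerner and Ombrosi \cite{Lerner,LO}, brought to elliptic equations in \cite{SWW}; see \cite{SSWW} for a use of duality in that setting. We replace the weak type $(1,1)$ estimate, which is not available, by duality and a majorant of Coifman--Rochberg type \cite{CR}. For Theorem \ref{thm:converse} we use the familiar fact that each component of a bi-Lipschitz map solves an elliptic equation. The difficulty is that distortion accumulates when maps are composed. We first use a truncated Brenier map to bring energy to the cubes where $\mu$ has grown, no matter how many scales these cubes occupy. We then rearrange their descendants so that the solution and its flux become multiples of the original ones. This resets the distortion, and it is the step that uses the lower bound on the dimension. Each generation loses a constant factor, which the reverse H\"older inequality repays.

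\section{Preliminaries}\label{s:prel}

\subsection{Notation and generalities}
Cubes are closed and have sides parallel to the axes. An equation in a cube is understood in its interior. We write $\ell(Q)$ for the side length, $\lambda Q$ for the concentric dilate, $\D(Q)$ for the dyadic subcubes of $Q$, and $\D_m(Q)$ for those of side $2^{-m}\ell(Q)$. The maximal operator over all cubes is $M$. A weight is a locally integrable function that is positive almost everywhere.

By Vitali's lemma, given $\lambda\ge1$, any family of cubes $R$ of bounded size has a subfamily $\{R_j\}$ such that the cubes $\lambda R_j$ are disjoint and $|\bigcup\lambda R|\le C(n,\lambda)\sum|R_j|$.

We use the following facts, with their quantitative forms \cite[Chapter 7]{Grafakos}. A weight $\mu$ is in $A_\infty$ if and only if it satisfies a reverse H\"older inequality, and if and only if
\begin{equation}\label{explog}
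\la\mu_Q\le C\exp\Big(\frac1{|Q|}\int_Q\log\mu\,dx\Big)\quad\text{for all }Q.
\end{equation}
Such weights are doubling. Also $w\in A_2$ if and only if $w,w^{-1}\in A_\infty$.

Each class $\E_p(\delta)$ is a convex cone that contains the positive constants, and the classes grow as $\delta$ decreases. The second condition in \eqref{class} can be written as
\begin{equation}\label{growth}
\la\mu_P\le\delta^{-1}(\ell(Q)/\ell(P))^{p-\delta}\la\mu_Q .
\end{equation}

\subsection{Solutions}
A measurable field $A$ of real symmetric matrices is \emph{$K$-elliptic} if $K^{-1}I\le A\le KI$. A function $a(x,\xi)$, measurable in $x$, is \emph{$K$-monotone} if $a(x,0)=0$ and
\[
|a(x,\xi)-a(x,\eta)|\le K|\xi-\eta|,\quad
(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)\ge K^{-1}|\xi-\eta|^2 .
\]
This includes non-symmetric linear equations. Solutions are weak solutions, and functions in $W^{1,2}_0(\Omega)$ are extended by zero.

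\begin{lemma}\label{lem:matrix}
Let $1<p<\infty$ and let $\xi,\zeta$ be measurable vector fields with $|\xi|^p+|\zeta|^{p'}\le L\,\xi\cdot\zeta$. Then $\zeta=(A\xi\cdot\xi)^{(p-2)/2}A\xi$ for some $K$-elliptic $A$, where $K=K(n,p,L)$.
\end{lemma}

\begin{proof}
Where $\xi=0$ we have $\zeta=0$, and we take $A=I$. Elsewhere put
\[
\eta=(\xi\cdot\zeta)^{(2-p)/p}\zeta,\qquad
A=\frac{\eta\otimes\eta}{\xi\cdot\eta}+I-\frac{\xi\otimes\xi}{|\xi|^2}.
\]
Then $A$ is positive definite and $A\xi=\eta$, which gives the identity. The matrix depends continuously on $(\xi,\zeta)$ and is unchanged by $(\xi,\zeta)\mapsto(t\xi,t^{p-1}\zeta)$. The pairs with $|\xi|=1$ that satisfy the hypothesis form a compact set.
\end{proof}

\begin{definition}
Fix $1<p\le n$, $0<\alpha<1$ and $B\ge1$. A function $e\ge0$ is \emph{regular} in a cube $O$ if $\la e_O\le B$ and, for all cubes $P\subset R$ with $2R\subset O$,
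\begin{equation}\label{reg}
\begin{split}
\la e_{R,1+\alpha}&\le B(\la e_{2R}+1),\\
\la e_P&\le B(\ell(R)/\ell(P))^{p-\alpha}(\la e_{2R}+1).
\end{split}
\end{equation}
\end{definition}

We quote the classical estimates in this form. The first inequality in \eqref{reg} is that of Meyers. The second is the De Giorgi--Nash theorem combined with Caccioppoli's inequality. See \cite[Chapters 6 and 7]{Giusti} and \cite[Chapter 8]{GT}, and \cite{IN} for lowering the exponent in \eqref{L1}.

\begin{proposition}\label{prop:classical}
Let $A$ be $K$-elliptic and let $O$ be a cube.
\begin{itemize}
\item[(i)] Let $\Omega$ be a bounded Lipschitz domain, and let $v\in W_0^{1,2}(\Omega)$ solve $\dive A\nabla v=\dive G$ in $\Omega\cap O$ with $|G|\le1$. Then $e=|\nabla v|^2$ satisfies \eqref{reg} with $p=2$, and
\begin{equation}\label{L1}
\la{\nabla v}_{R,2}\le B(\la{\nabla v}_{2R}+1)\quad\text{if }2R\subset O.
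\end{equation}
Here $\alpha,B$ depend only on $n,K,\Omega$, and by scaling they are common to all cubes $\Omega$.
\item[(ii)] If $u$ solves \eqref{peq} in $O$, then $e=|\nabla u|^p$ satisfies \eqref{reg} with $\alpha,B$ depending only on $n,p,K$.
\end{itemize}
\end{proposition}

\subsection{A majorant}
The next lemma dominates many regular functions by one weight.

\begin{lemma}\label{lem:majorant}
Let $Q_j$ be cubes whose doubles are disjoint and contained in $9Q$, and let $e_j$ be regular in $2Q_j$. Then there is $\mu\in\E_p(\delta)$ with $\mu\ge1$, $\la\mu_Q\le C$, and $e_j\le\mu$ almost everywhere on $Q_j$ for all $j$. The constants $\delta,C$ depend only on $n,p,\alpha,B$.
\end{lemma}

\begin{proof}
Let $d_j$ be the distance to the complement of $2Q_j$ in the maximum norm, and put
\[
g=\sum_j(d_j/\ell(Q_j))^ne_j .
\]
Then $g\ge2^{-n}e_j$ on $Q_j$ and $\int g\le C|Q|$. We claim that for all cubes $P\subset R$
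\begin{equation}\label{gclaim}
\begin{split}
\la g_{R,1+\alpha}&\le C(\la g_{3R}+1),\\
\la g_P&\le C(\ell(R)/\ell(P))^{p-\alpha}(\la g_{3R}+1).
\end{split}
\end{equation}

Call a cube $R$ inner if $4R\subset2Q_j$ for some $j$. Then $d_j$ varies at most by a factor $3$ on $2R$, and $d_j\le\ell(Q_j)$. Hence $g$ satisfies \eqref{reg} for inner $R$, with a larger constant. If in addition $d_j\le C\ell(R)$ on $R$, then $\la{e_j}_{2Q_j}\le B$ gives
\begin{equation}\label{whit}
\la g_{2R}\le C,\qquad\text{and so}\qquad\la g_{R,1+\alpha}\le C .
\end{equation}
In particular \eqref{whit} holds for the maximal inner cubes in $\D(2Q_j)$, which tile the interior of $2Q_j$. If $R$ is not inner, then $d_j\le3\ell(R)$ on $R$ for all $j$, so the tiles that meet $R$ lie in $CR$. Summing over them, we get $\la g_{R,1+\alpha}\le C$. This proves the first line of \eqref{gclaim}, and also the second when $P$ is not inner.

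If $P$ is inner, let $P'$ be the largest concentric inner cube with $\ell(P')\le\ell(R)$, and apply \eqref{reg} for $g$ to $P\subset P'$. Either $\ell(P')=\ell(R)$ and $2P'\subset3R$, or \eqref{whit} applies to $P'$. The claim follows.

Put $\mu=2^n(1+Mg)$ and $b(P)=1+\sup_{S\supset P}\la g_S$. On $P$ we have
\[
b(P)\le\mu\le CM(g1_{3P})+Cb(P).
\]
The maximal theorem and \eqref{gclaim} give
\[
\la\mu_{P,1+\alpha}\le Cb(P)\le C\la\mu_P .
\]
Next let $P\subset R$ and $S\supset P$. If $\ell(S)\le\ell(R)$, apply \eqref{gclaim} to $S\subset3R$. Otherwise $R\subset3S$ and $\la g_S\le3^nb(R)$. Together these show that $b(P)\le C(\ell(R)/\ell(P))^{p-\alpha}b(R)$. Thus $\mu\in\E_p(\delta)$ for small $\delta$. Finally $\la\mu_Q\le Cb(Q)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse} (i)]
Normalize $\la{|\nabla u|^p}_{3Q}=1$. By Proposition \ref{prop:classical}, $|\nabla u|^p$ is regular in $2Q$. Apply Lemma \ref{lem:majorant} to the single cube $Q$.
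\end{proof}

\section{A general sparse bound}\label{s:sparse}

In this section we prove Theorem \ref{thm:sparse}. Apply Lemma \ref{lem:matrix} with $p=2$ to
\[
\xi=\nabla u_1-\nabla u_2,\qquad\zeta=a(x,\nabla u_1)-a(x,\nabla u_2).
\]
It shows that $u_1-u_2$ solves $\dive A\nabla u=\dive F$ with a symmetric matrix $A$ whose ellipticity depends only on $n$ and $K$. We fix this $A$. For $G\in L^2(\rn;\rn)$ let $TG=\nabla v$, where $v\in W^{1,2}_0(\Omega)$ solves $\dive A\nabla v=\dive G$ in $\Omega$. The operator $T$ is bounded and self-adjoint on $L^2$.

For a cube $Q$ we write
\[
h_Q=T(F1_{3Q}),\qquad
N(Q)=\sup\big\{\la{|F|\mu^{1/2}}_{3Q}:\mu\in\E_2(\delta),\ \la\mu_Q=1\big\}.
\]
The supremum is finite because $F\in L^2$ and $\mu$ is doubling. We apply Lemma \ref{lem:majorant} twice below, both times with $\alpha,B$ depending only on $n,K,\Omega$. We fix a $\delta$ that serves in both cases.

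\begin{lemma}\label{lem:dual}
If $P_j\in\D(Q)$ and the cubes $6P_j$ are disjoint, then
\[
\sum_j\int_{3P_j}|h_{P_j}|\,dx\le C|Q|N(Q).
\]
\end{lemma}

\begin{proof}
Choose $G_j$ with $|G_j|\le1_{3P_j}$ such that
\[
\int_{3P_j}|h_{P_j}|=\int h_{P_j}\cdot G_j=\int_{3P_j}F\cdot TG_j .
\]
By the $L^2$ bound for $T$ and Proposition \ref{prop:classical}, $|TG_j|^2$ is regular in $6P_j$. Lemma \ref{lem:majorant} gives $\mu\in\E_2(\delta)$ with $\la\mu_Q\le C$ and $|TG_j|\le\mu^{1/2}$ on $3P_j$ for all $j$. The sum is therefore at most $\int_{3Q}|F|\mu^{1/2}\le C|Q|N(Q)$.
\end{proof}

\begin{lemma}\label{lem:iter}
For every cube $Q$ there are non-overlapping cubes $\PP(Q)\subset\D(Q)$ of total measure at most $|Q|/2$, and $\mu_Q\in\E_2(\delta)$ with $\la{\mu_Q}_Q=1$, such that almost everywhere on $Q$
\[
|h_Q|\le C\la{|F|\mu_Q^{1/2}}_{3Q}\,\mu_Q^{1/2}+\sum_{P\in\PP(Q)}|h_P|1_P .
\]
\end{lemma}

\begin{proof}
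If $N(Q)=0$ then $h_Q=0$, so we may assume $N(Q)=1$. Call $P\in\D(Q)$ bad if
\[
\la{h_Q}_{3P}+\la{h_P}_{3P}>D .
\]
Let $O$ be the union of the interiors of the cubes $20P$ with $P$ bad. Choose bad cubes $P_j$ with disjoint dilates $20P_j$ such that $|O|\le C\sum|P_j|$. Lemma \ref{lem:dual}, applied to $\{Q\}$ and to $\{P_j\}$, gives
\[
D\sum_j|3P_j|\le\int_{3Q}|h_Q|+\sum_j\int_{3P_j}|h_{P_j}|\le C|Q|.
\]
We fix $D$ so large that $|O|\le|Q|/2$. By Lebesgue's differentiation theorem, $|h_Q|\le D$ almost everywhere on $Q\setminus O$.

Let $\PP(Q)$ consist of the maximal $P\in\D(Q)$ with $9P\subset O$. These cubes cover $O\cap Q$, and $Q$ is not one of them. None of them is bad, since the parent $\widehat P$ of a bad cube satisfies $9\widehat P\subset O$. If $P,P'\in\PP(Q)$ and $2P$ meets $2P'$, then $\ell(P')\ge\ell(P)/2$, since otherwise $9\widehat{P'}\subset9P$. Hence $\PP(Q)$ splits into $C(n)$ subfamilies with disjoint doubles.

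For $P\in\PP(Q)$ we have $h_Q-h_P=T(F1_{3Q\setminus3P})$. This is the gradient of a solution to the homogeneous equation in $\Omega\cap3P$, and its mean over $3P$ is at most $D$. Apply \eqref{L1} on small cubes covering $2P$, and then \eqref{reg}. It follows that $D^{-2}|h_Q-h_P|^2$ is regular in $2P$, with constants independent of $D$. Apply Lemma \ref{lem:majorant} to each subfamily and add the weights. We get $\mu'\in\E_2(\delta)$ with $\mu'\ge1$, $\la{\mu'}_Q\le C$ and
\[
|h_Q|\le D(\mu')^{1/2}+\sum_{P\in\PP(Q)}|h_P|1_P\quad\text{on }Q.
\]
Finally choose $\mu''\in\E_2(\delta)$ with $\la{\mu''}_Q=1$ and $\la{|F|(\mu'')^{1/2}}_{3Q}\ge1/2$, and let $\mu_Q=(\mu'+\mu'')/\la{\mu'+\mu''}_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Take a cube $Q_0\supset\Omega$, so that $\nabla u_1-\nabla u_2=h_{Q_0}$. Apply Lemma \ref{lem:iter} to $Q_0$, then to the cubes of $\PP(Q_0)$, and so on. Let $\PP$ be the family of all cubes obtained, including $Q_0$. The sets $Q\setminus\bigcup\PP(Q)$ show that $\PP$ is sparse. The $k$-th generation has measure at most $2^{-k}|Q_0|$, so at almost every point the iteration stops after finitely many steps. This gives \eqref{sparse}.
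\end{proof}

\section{Solutions with prescribed energy}\label{s:converse}

In this section we prove Theorem \ref{thm:converse} (ii). We fix $1<p\le n$ and a bounded function $w\ge0$, extended by zero outside the cube of the theorem. Until the final proof, $c$ and $C$ depend only on $n$.

\subsection{Pairs}
Let $L\ge2$. An \emph{$L$-pair} for a cube $Q$ consists of a Lipschitz function $u$ and a bounded divergence free field $\sigma$ on $\rn$ such that $u=x_1$ and $\sigma=e_1$ outside $3Q$, and
\[
|\nabla u|^p+|\sigma|^{p'}\le L\,\sigma\cdot\nabla u\quad\text{almost everywhere.}
\]
By Lemma \ref{lem:matrix}, $u$ then solves \eqref{peq} with a $K(n,p,L)$-elliptic matrix. We define
\[
V(Q)=\sup\Big\{\int_{3Q}w|\nabla u|^p\,dx:(u,\sigma)\text{ is an $L$-pair for }Q\Big\}.
\]
Integration by parts gives $\int_{3Q}\sigma\cdot\nabla u=|3Q|$, so $V(Q)<\infty$. The pair $(x_1,e_1)$ shows that $V(Q)\ge w(Q)$.

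Pairs can be inserted into each other. Suppose that $(u,\sigma)$ is an $L$-pair for $Q$, and that
\begin{equation}\label{standard}
\nabla u=t_Se_1,\qquad\sigma=t_S^{p-1}e_1\qquad\text{on }3S
\end{equation}
for finitely many disjoint cubes $3S\subset3Q$ and numbers $t_S>0$. If $(u_S,\sigma_S)$ is an $L$-pair for $S$, then
\[
u+\sum_St_S(u_S-x_1),\qquad\sigma+\sum_St_S^{p-1}(\sigma_S-e_1)
\]
is an $L$-pair for $Q$, with the same $L$. Therefore
\begin{equation}\label{insert}
V(Q)\ge\sum_St_S^pV(S).
\end{equation}

We obtain pairs from maps. Let $\Psi:\rn\to\rn$ be Lipschitz and equal to the identity outside $3Q$, with $|D\Psi|\le L'$ and $\det D\Psi\ge1/L'$. Let $u=\Psi_1$ and let $\sigma$ be the first row of the cofactor matrix of $D\Psi$. Then $\dive\sigma=0$ and $\sigma\cdot\nabla u=\det D\Psi$. So $(u,\sigma)$ is an $L$-pair once $L\ge L(n,p,L')$. Moreover \eqref{standard} holds wherever $D\Psi=J(t_S)$, where
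\[
J(t)=\diag(t,\tau,\dots,\tau),\qquad\tau=t^{(p-1)/(n-1)} .
\]

\subsection{Two deformations}
The first deformation expands most of a set of density $\beta$ by a factor comparable to $1/\beta$.

\begin{lemma}\label{lem:expand}
Let $0<\beta<1$, let $R$ be a cube, and let $E\subset R$ satisfy $\beta|R|\le|E|\le2^n\beta|R|$. There are a set $G\subset E$ with $|E\setminus G|\le|E|/4$ and a function $\psi$, equal to $|x|^2/2$ outside $3R$, such that $\frac12I\le D^2\psi\le C\beta^{-1}I$ on $\rn$ and
\[
|\nabla\psi(H)|\ge c\beta^{-1}|H|\quad\text{for all measurable }H\subset G.
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is the unit cube centred at the origin. By Brenier's theorem \cite{Brenier}, there is a convex $1$-Lipschitz function $\varphi$ on $\rn$ whose gradient pushes the normalized Lebesgue measure of $E$ to that of the unit ball. We take $\varphi(0)=0$.

The positive measure $\nu=\Delta\varphi$ satisfies $\nu(B(x,r))\le Cr^{n-1}$. Let $G$ be the set of points $x\in E$ at which $\varphi$ is differentiable and
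\[
\nu(B(x,r))\le\kappa r^n\quad\text{for all }r>0.
\]
For large $\kappa$ this is a restriction only when $r<1$, and the weak type $(1,1)$ inequality gives $|E\setminus G|\le C/\kappa$. We take $\kappa=C/\beta$ so that $|E\setminus G|\le|E|/4$.

Fix $x\in G$. The function $y\mapsto\varphi(y)-\varphi(x)-\nabla\varphi(x)\cdot(y-x)$ is convex and non-negative. Its mean over $\partial B(x,r)$ is
\[
c_n\int_0^r\nu(B(x,t))t^{1-n}\,dt\le C\kappa r^2 .
\]
By the sub-mean value inequality, there is $\Gamma\le C/\beta$ such that for all $y$
\[
\varphi(y)\le q_x(y):=\varphi(x)+\nabla\varphi(x)\cdot(y-x)+\tfrac\Gamma2|y-x|^2 .
\]
We now take the double envelope of Lasry and Lions \cite{LL}:
\[
\varphi^+(z)=\sup_h\big(\varphi(z+h)-\tfrac\Gamma2|h|^2\big),\quad
\tilde\varphi(y)=\inf_z\big(\varphi^+(z)+\tfrac\Gamma2|y-z|^2\big).
\]
The function $\varphi^+$ is convex and $1$-Lipschitz. So is its Moreau envelope $\tilde\varphi$, and $0\le D^2\tilde\varphi\le\Gamma I$. Clearly $\tilde\varphi\ge\varphi$. For $x\in G$, the choice $z=x-\nabla\varphi(x)/\Gamma$ shows that $\tilde\varphi\le q_x$. Hence $\tilde\varphi=\varphi$ and $\nabla\tilde\varphi=\nabla\varphi$ on $G$. In particular $|\tilde\varphi|\le C$ on $3R$. For $H\subset G$, the area formula and the transport property give
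\[
\int_H\det D^2\tilde\varphi\ge|\nabla\varphi(H)|\ge c|H|/|E|\ge c\beta^{-1}|H| .
\]

Let $\chi\ge0$ be a smooth cutoff supported in $3R$ and equal to $1$ on $R$. Put $\psi=|x|^2/2+c_0\chi\tilde\varphi$. If $c_0=c_0(n)$ is small, then
\[
\tfrac12I+c_0\chi D^2\tilde\varphi\le D^2\psi\le C\beta^{-1}I .
\]
So $\nabla\psi$ is bi-Lipschitz, and $|\nabla\psi(H)|=\int_H\det D^2\psi\ge c_0^n\int_H\det D^2\tilde\varphi$.
\end{proof}

The second deformation distributes the volume gained by a cube among its descendants and restores the form \eqref{standard}. We use the disc theorem \cite{Palais}, \cite[Chapter 8, Section 3]{Hirsch}. Let $U\subset\rn$ be a connected open set, and let $f_i,g_i$, $1\le i\le k$, be smooth orientation preserving embeddings of the closed $n$-ball in $U$. Assume that the $f_i$ have disjoint images, and so do the $g_i$. Then there is a diffeomorphism $\Phi$ of $U$, equal to the identity outside a compact set, with $\Phi\circ f_i=g_i$ for all $i$. For $k>1$ this uses $n\ge2$.

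\begin{lemma}\label{lem:reset}
Given $\delta\in(0,1)$, $\Gamma\ge1$ and $\gamma>0$, there are $m$ and $L'$, depending also on $n$ and $p$, such that the following holds. Let $P$ be a cube and let $\psi$ satisfy
\[
\tfrac12I\le D^2\psi\le\Gamma I\ \text{ on }\rn,\qquad|\nabla\psi(P)|\ge\gamma|P| .
\]
Let $\cS\subset\D_m(P)$ have disjoint triples, and let
\begin{equation}\label{theta}
0\le\theta_S\le\delta^{-1}2^{m(p-\delta)},\qquad\sum_S\theta_S|S|\le|P| .
\end{equation}
Then there is a Lipschitz map $\Psi$, equal to $\nabla\psi$ outside $3P$, with $|D\Psi|\le L'$ and $\det D\Psi\ge1/L'$, such that for each $S\in\cS$
\[
D\Psi=J(t_S)\ \text{ on }3S,\qquad t_S^p\ge c\gamma\theta_S .
\]
\end{lemma}

\begin{proof}
We may assume that $P$ is the unit cube centred at the origin, and that $\psi(0)=0$ and $\nabla\psi(0)=0$. The functions with this normalization and the given Hessian bounds form a precompact set in $C^1(3P)$, and mollification preserves the Hessian bounds. So for any $\varepsilon>0$ we can choose a smooth $\psi_0$ \emph{from a fixed finite list}, with $\frac12I\le D^2\psi_0\le\Gamma I$ and $\|\psi-\psi_0\|_{C^1(3P)}\le\varepsilon$. Take a cutoff $0\le\chi\le1$ supported in $3P$ and equal to $1$ near $2P$, and put
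\[
\psi_1=(1-\chi)\psi+\chi\psi_0 .
\]
We fix $\varepsilon=\varepsilon(n)\le1/8$ so small that $\frac14I\le D^2\psi_1\le(\Gamma+1)I$.

Let $h=h(n)$ be a power of $2$ with $h\sqrt n<1/8$. Let $Z$ be the union of the standard dyadic cubes of side $h$ that meet $\nabla\psi(P)$. Then $|Z|\ge\gamma$. Since $(\nabla\psi_0)^{-1}$ is $2$-Lipschitz, $Z\subset\nabla\psi_0(U)$, where $U$ is the interior of $2P$.

Let $k_S$ be the least integer greater than $\theta_S$, and define
\[
t_S^p=\tfrac12\,12^{-n}\gamma k_S .
\]
Consider the box $J(t_S)(3S)$. Replace each of its side lengths $b$ by the power of $2$ in $[2b,4b)$, and call the resulting box $B_S$. As $\det J(t)=t^p$, the total volume of these boxes is at most
\[
12^n\sum_St_S^p|S|\le\tfrac\gamma2\sum_S(\theta_S+1)|S|\le\gamma\le|Z| .
\]
Because $p\le n$, the sides of $B_S$ are at most $12\cdot2^{-m}\max(1,t_S)$. By \eqref{theta},
\[
(2^{-m}t_S)^p\le\gamma\big(\delta^{-1}2^{-m\delta}+2^{-mp}\big).
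\]
We can therefore fix $m\ge2$ so that all sides are at most $h$.

All sides of $B_S$ are non-decreasing functions of $t_S$. We place translates of the boxes in $Z$ in order of decreasing $t_S$, each as a cell of the standard lattice of its own shape. At each step, $Z$ and the boxes already placed are unions of cells of the current lattice, and by the volume bound some cell of $Z$ is free. Let $\alpha_S$ be the affine map with derivative $J(t_S)$ that takes the centre of $S$ to the centre of its cell. The sets $\alpha_S(3S)$ are disjoint compact subsets of $Z$.

The inclusions $3S\subset U$ and the maps $(\nabla\psi_0)^{-1}\circ\alpha_S$ are two systems of disjoint orientation preserving embeddings in $U$. They remain so on slightly larger smooth convex bodies. The disc theorem gives a diffeomorphism $\Phi$ of $\rn$, equal to the identity outside $U$, with
\[
\nabla\psi_0\circ\Phi=\alpha_S\quad\text{on each }3S .
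\]
The data of this problem are $\psi_0$, $\cS$, the integers $k_S$ and the cells, which lie in a bounded region. There are only finitely many possibilities for them, and we fix one $\Phi$ for each. The map $\Psi=\nabla\psi_1\circ\Phi$ then has the stated properties, with a uniform $L'$.
\end{proof}

\subsection{Iteration}
The two deformations combine into one inequality for $V$. It is essential that its constants do not depend on $\beta$.

\begin{lemma}\label{lem:step}
Given $\delta,\beta\in(0,1)$, there are $m$ and $L$, depending also on $n$ and $p$, such that the following holds. Let $\PP\subset\D(Q)$ be a finite family of non-overlapping cubes of total measure at most $\beta|Q|$. For each $P\in\PP$, let numbers $\theta_S$, $S\in\D_m(P)$, satisfy \eqref{theta}. Then there is $\PP'\subset\PP$ such that
\[
\sum_{P\in\PP'}|P|\ge c\sum_{P\in\PP}|P|,
\qquad
\sum_{P\in\PP'}\sum_{S\in\D_m(P)}\theta_SV(S)\le C\beta V(Q).
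\]
\end{lemma}

\begin{proof}
Let $E=\bigcup\PP$, and consider the maximal $R\in\D(Q)$ with $|E\cap R|\ge\beta|R|$. Each $P\in\PP$ lies in one of them, and $|E\cap R|\le2^n\beta|R|$. By Vitali's lemma we can select some of these cubes, with disjoint triples, that contain a fraction $c$ of $E$.

For each selected $R$, Lemma \ref{lem:expand} applied to $E\cap R$ gives $\psi_R$ and $G_R$. The cubes $P\subset R$ of $\PP$ with $|P\cap G_R|\ge|P|/2$ make up at least half of $E\cap R$, and they satisfy $|\nabla\psi_R(P)|\ge c\beta^{-1}|P|$. By Vitali's lemma again, we select some of them with disjoint triples and with a fraction $c$ of their measure. Let $\PP'$ consist of all the cubes $P$ selected in this way.

Take $m$ from Lemma \ref{lem:reset} with $\Gamma=C/\beta$ and $\gamma=c/\beta$. For $P\in\PP'$, split $\D_m(P)$ into $4^n$ classes with disjoint triples. Let $\cS_P$ be a class on which $\sum\theta_SV(S)$ is largest.

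Consider the map that equals $\nabla\psi_R$ on each selected $3R$ and the identity elsewhere. Modify it in each $3P$, $P\in\PP'$, by Lemma \ref{lem:reset} applied to $\cS_P$. Note that $3S\subset3P\subset3R\subset3Q$. The resulting map gives an $L$-pair for $Q$ with $L=L(n,p,\delta,\beta)$. This pair satisfies \eqref{standard} for all $S\in\bigcup\cS_P$, with $t_S^p\ge c\beta^{-1}\theta_S$. The claim follows from \eqref{insert}.
\end{proof}

Lemma \ref{lem:step} reaches only a part of $\PP$. We recover the rest by repeating it, at the price of a power slightly below one.

\begin{lemma}\label{lem:sum}
Given $\delta,s\in(0,1)$, there are $L$ and $\Lambda$, depending also on $n$ and $p$, such that the following holds. If a weight $\mu$ satisfies \eqref{class} for all $P\subset Q$ in $\D(Q_0)$, then
\[
\int_{Q_0}w^{1-s}\mu\,dx\le2\Lambda\la\mu_{Q_0}V(Q_0)^{1-s}|Q_0|^s .
\]
\end{lemma}

\begin{proof}
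Let $\Lambda>1/\delta$ be a large number and put $\beta=(\delta\Lambda)^{-1-\delta}$. Take $m$ and $L$ from Lemma \ref{lem:step}, and write $W(Q)=V(Q)^{1-s}|Q|^s$.

For $Q\in\D(Q_0)$, let $\PP(Q)$ be the family of maximal $P\in\D(Q)$ with $\la\mu_P>\Lambda\la\mu_Q$. They satisfy $\la\mu_P\le2^n\Lambda\la\mu_Q$. By the reverse H\"older inequality, their total measure is at most $\beta|Q|$. For $S\in\D_m(P)$ put $\theta_S=\la\mu_S/\la\mu_P$. These numbers satisfy \eqref{theta}, by \eqref{growth}.

Take a finite subfamily of $\PP(Q)$. Apply Lemma \ref{lem:step} to it, then to the cubes left over, and so on, always with the same $\beta$. This partitions it into families $\PP_0,\PP_1,\dots$ with
\[
\sum_{P\in\PP_j}\sum_{S\in\D_m(P)}\theta_S|S|\le(1-c)^j\beta|Q|,\quad
\sum_{P\in\PP_j}\sum_{S\in\D_m(P)}\theta_SV(S)\le C\beta V(Q).
\]
By H\"older's inequality, the corresponding sum of $\theta_SW(S)$ is at most $C\beta(1-c)^{js}W(Q)$. We sum over $j$ and exhaust $\PP(Q)$ to get
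\[
\sum_{P\in\PP(Q)}\sum_{S\in\D_m(P)}\la\mu_SW(S)\le Cs^{-1}\Lambda\beta\,\la\mu_QW(Q).
\]
Here $C$ depends only on $n$, and $\Lambda\beta=\delta^{-1-\delta}\Lambda^{-\delta}$. We fix $\Lambda$ so that $Cs^{-1}\Lambda\beta\le1/2$.

Let $\cS_0=\{Q_0\}$, and let $\cS_{k+1}$ be the union of the families $\D_m(P)$ over $P\in\PP(Q)$ and $Q\in\cS_k$. Then
\[
\sum_{S\in\cS_k}\la\mu_SW(S)\le2^{-k}\la\mu_{Q_0}W(Q_0).
\]
The measure of $\bigcup\cS_k$ is at most $\beta^k|Q_0|$. Also $\mu\le\Lambda\la\mu_S$ almost everywhere on $S\setminus\bigcup\PP(S)$. Hence $\mu\le\Lambda\sum_k\sum_{S\in\cS_k}\la\mu_S1_S$ almost everywhere on $Q_0$. Since $\int_Sw^{1-s}\le w(S)^{1-s}|S|^s\le W(S)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse} (ii)]
Denote the given cube by $Q_0$. We may assume that $|Q_0|=1$ and $w(Q_0)>0$. Constants may now depend on $n,p,\delta$.

Let $h$ be the square root of the dyadic maximal function of $w$ in $Q_0$. For $Q\in\D(Q_0)$ let $h_Q$ be the maximum of $\la w_R^{1/2}$ over the dyadic cubes $R$ with $Q\subset R\subset Q_0$. Then $h\ge h_Q$ on $Q$, and Kolmogorov's inequality gives $\la h_Q\le Ch_Q$. Moreover $h_P\le(|Q|/|P|)^{1/2}h_Q$ for dyadic $P\subset Q$.

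Put $s=\delta/(12n)$ and $\tilde\mu=\mu h^{2s}$. Define $r$ by $1/r=1/(1+\delta/2)-1/(1+\delta)$. Then $r\le6/\delta$, so $2sr\le1$. By H\"older's inequality,
\[
\la{\tilde\mu}_{Q,1+\delta/2}\le\la\mu_{Q,1+\delta}\la h_Q^{2s}\le C\la\mu_Qh_Q^{2s}\le C\la{\tilde\mu}_Q .
\]
It follows that for dyadic $P\subset Q$
\[
\la{\tilde\mu}_P\le C\la\mu_Ph_P^{2s}\le C(\ell(Q)/\ell(P))^{p-\delta+ns}\la{\tilde\mu}_Q .
\]
So $\tilde\mu$ satisfies the hypothesis of Lemma \ref{lem:sum} with some $\delta'=\delta'(n,\delta)$. We take $L$ from that lemma. Since $w^s\le h^{2s}$ and $\la{\tilde\mu}_{Q_0}\le Cw(Q_0)^s\le CV(Q_0)^s$, we obtain
\[
\int_{Q_0}w\mu\le\int_{Q_0}w^{1-s}\tilde\mu\le CV(Q_0).
\]
An $L$-pair that attains half of $V(Q_0)$ gives the required solution.

For the last assertion, consider the functions in $L^1(Q_0)$ that lie below a convex combination of the densities $|\nabla u|^p$. They form a convex set. If $\mu/C$ were outside its closure, some $w\in L^\infty(Q_0)$ would separate the two strictly. This $w$ would be non-negative, because the set is closed under subtracting non-negative functions. That contradicts the inequality just proved.
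\end{proof}

\section{Applications}

\subsection{Weighted estimates}
We first note that condition (b) improves itself.

\begin{lemma}\label{lem:product}
If $[w]_\delta<\infty$, there are $r>1$ and $C$, depending only on $n,\delta,[w]_\delta$, such that for all $\mu\in\E_2(\delta)$ and all cubes $Q$
\[
\la{\mu w^{\pm1}}_{Q,r}\le C\la\mu_Q\la{w^{\pm1}}_Q .
\]
Moreover $\mu w^{\pm1}\in A_\infty$.
\end{lemma}

\begin{proof}
The choice $\mu=1$ shows that $w\in A_2$. Given $\mu$ and $Q$, normalize $\la\mu_Q=1$ and use $\mu+1$ in the definition of $[w]_\delta$. This gives $\la{\mu w}_Q\la{w^{-1}}_Q\le4[w]_\delta$. Hence for all $\mu$ and $Q$
\[
\la{\mu w}_Q\le4[w]_\delta\la\mu_Q\la w_Q .
\]
Both $\mu$ and $w$ satisfy \eqref{explog}, and therefore so does $\mu w$, with a uniform constant. The reverse H\"older inequality for $\mu w$ gives the claim. The same argument applies to $w^{-1}$.
\end{proof}

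\begin{proof}[Proof of Theorem \ref{thm:weights}]
We first prove \eqref{weighted}, which also shows that (b) implies (a). Take $\delta$ from Theorem \ref{thm:sparse} and $r$ from Lemma \ref{lem:product}, and put $q=(2r)'<2$. Let $g\ge0$ be measurable. H\"older's inequality, Lemma \ref{lem:product} and the doubling property of $\mu_P$ give
\begin{align*}
\la{|F|\mu_P^{1/2}}_{3P}&\le C\la{|F|w^{1/2}}_{3P,q}\la{w^{-1}}_{3P}^{1/2},\\
\la{g\mu_P^{1/2}}_P&\le C\la{gw^{-1/2}}_{P,q}\la w_P^{1/2}.
\end{align*}
Write $M_qf=M(|f|^q)^{1/q}$. By \eqref{sparse}, the $A_2$ condition and sparseness,
\begin{align*}
\int_\Omega|\nabla u_1-\nabla u_2|g
&\le C\sum_{P\in\PP}|E_P|\la{|F|w^{1/2}}_{3P,q}\la{gw^{-1/2}}_{P,q}\\
&\le C\int M_q(|F|w^{1/2})M_q(gw^{-1/2})\\
&\le C\|F\|_{L^2(w)}\|g\|_{L^2(w^{-1})} .
\end{align*}
This is \eqref{weighted}.

Now assume (a). For $A=I$ the solution operator is the orthogonal projection onto $\nabla W^{1,2}_0(\Omega)$. As the cubes $\Omega$ increase to $\rn$, it converges strongly to the projection onto all gradients in $L^2$. By Fatou's lemma, the second order Riesz transform $R_1^2$ satisfies the $L^2(w)$ estimate on bounded functions with compact support. Its kernel is non-degenerate along the first axis, so $w\in A_2$ by \cite[Chapter V, Section 4.6]{Stein}. The solution operators are self-adjoint, and hence (a) also holds for $w^{-1}$.

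Fix $\delta$, and take $K$ from Theorem \ref{thm:converse} (ii) with $p=2$. Given $\mu\in\E_2(\delta)$, a cube $Q$ and $k\ge1$, apply that theorem to $\min(w,k)$. The function $v=u-x_1\in W^{1,2}_0(3Q)$ solves $\dive A\nabla v=\dive(-Ae_1)$. By (a),
\[
\la{\min(w,k)}_Q^\mu\le C\la{w|\nabla u|^2}_Q\le C\la w_{3Q}\le C\la w_Q ,
\]
with $C$ independent of $\mu$, $Q$ and $k$. Thus $\la w^\mu_Q\le C\la w_Q$, and in the same way $\la{w^{-1}}^\mu_Q\le C\la{w^{-1}}_Q$. Since $w\in A_2$, multiplying these gives (b).
\end{proof}

\subsection{Examples}
\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mu\in\E_2(\delta)$ and let $Q$ be a cube of side $\ell$.

(i) Put $k_y(x)=|x-y|^{2-n}$. If $y\notin3Q$, then $k_y$ is comparable to a constant on $Q$. If $y\in3Q$, we sum the bound $\mu(Q\cap B(y,t))\le C(t/\ell)^{n-2+\delta}\mu(Q)$ over dyadic values of $t$. In both cases $\la{k_y}^\mu_Q\le C\inf_Qk_y$. A positive superharmonic function $h$ is a non-negative constant plus an integral of the functions $k_y$ against a positive measure. Hence $\la h_Q^\mu\le C\inf_Qh$. For $w=h_1/h_2$ this gives
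\[
\la w^\mu_Q\la{w^{-1}}_Q^\mu\le C\,\frac{\inf_Qh_1}{\inf_Qh_2}\cdot\frac{\inf_Qh_2}{\inf_Qh_1}=C .
\]

(ii) Write $d=\dist(\cdot,E)$ and $\kappa=n-\dim_AE$. Assume first that $|\gamma|\le\kappa-2$. If $3Q$ misses $E$, then $d$ is comparable to a constant on $Q$. Otherwise $d\le C\ell$ on $Q$. For $0<t<1$, the set $Q\cap\{d<t\ell\}$ is covered by $Ct^{\kappa-n-\delta/2}$ subcubes of $Q$ of side $t\ell$. So its $\mu$-measure is at most $Ct^{\kappa-2+\delta/2}\mu(Q)$. It follows that $\la{d^{-|\gamma|}}^\mu_Q\le C\ell^{-|\gamma|}$, and (b) holds.

For the converse we use \cite[Theorem 1.1]{DILTV}: for $b>0$, the function $d^{-b}$ is in $A_1$ if $b<\kappa$, and it is in no $A_q$ if $b\ge\kappa$. Let $0<b<\min(2,\kappa)$ and $\mu=d^{-b}$. The $A_1$ condition says that $\la\mu_P$ is comparable to $(\sup_Pd)^{-b}$. Since $\dim_AE<n$, the set $E$ is porous, so $\sup_Pd\ge c\ell(P)$. Therefore $\sup_Qd\le C(\ell(Q)/\ell(P))\sup_Pd$ for $P\subset Q$. This shows that $\mu\in\E_2(\delta)$ for some $\delta$. If $d^\gamma$ is universal, Lemma \ref{lem:product} gives $d^{-b-|\gamma|}\in A_\infty$, and so $b+|\gamma|<\kappa$. Letting $b$ tend to $\min(2,\kappa)$ and using $\gamma\ne0$, we find that $\kappa>2$ and $|\gamma|\le\kappa-2$.

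(iii) For $n=2$ every $A_\infty$ weight belongs to some $\E_2(\delta)$, since the second condition in \eqref{class} follows from a reverse H\"older inequality. If $w$ is universal, Lemma \ref{lem:product} and induction give $w^{\pm k}\in A_\infty$, that is, $w^k\in A_2$ for all $k$. Conversely, H\"older's inequality gives $\la{w^{\pm1}}^\mu_Q\le\delta^{-1}\la{w^{\pm1}}_{Q,k}$ for $k\ge(1+\delta)'$. So $w^k\in A_2$ implies $[w]_\delta<\infty$.
\end{proof}

\end{document}
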